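\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\sc The limit spectrum of high-contrast media\\ with arbitrarily placed inclusions}
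\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By selecting large cubes on which a medium is both nearly homogeneous and nearly extremal, we determine the limit of the spectra of double-porosity operators in the whole space. The only hypothesis is that functions can be extended from the stiff component to the soft one. No periodicity, stationarity or mixing is needed. For stationary ergodic media this answers a question of Cherdantsev, Cherednichenko and Vel\v{c}i\'c, who identified the limit under a finite range of dependence. In the finite-range case we show that the edges of every limit gap are approximated at the rate $\e^2$, which is optimal. For general ergodic media the convergence can be arbitrarily slow.
\end{abstract}

\section{Introduction}

When soft inclusions of size $\e$ are embedded in a stiff matrix and the ratio of the two stiffnesses is $\e^2$, the inclusions resonate at frequencies of order one. The resonances can open gaps in the spectrum, and one would like to locate these gaps for small $\e$. For periodic composites this was done by Zhikov \cite{Zh00,Zh05}, see also \cite{HL00}. In the whole space the spectra converge to the union of the Dirichlet spectrum $\Sigma$ of the inclusions and the set where an explicit function $\beta$ is non-negative. Operator-norm error estimates for periodic problems can be found in \cite{CC16}.

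Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{CCV17} proved convergence of the spectra for stationary ergodic media in a bounded domain, under several auxiliary hypotheses on the inclusions and on the limit operator. In \cite{CCV21} they replaced these hypotheses by uniform Lipschitz regularity and uniform separation of the inclusions, and they found that the whole space behaves differently. There the spectrum feels arbitrarily rare regions of the medium, and $\beta$ must be replaced by a function $\beta_\infty$ that records the largest local averages rather than the mean. They showed that all limit points of the spectra lie in
\[
\G=\Sigma\cup\{\la\notin\Sigma:\ \beta_\infty(\la)\ge0\},
\]
and that $\G$ is the limit if the medium has a finite range of dependence. Whether $\G$ is the limit for a general ergodic medium is left open in the introduction of \cite{CCV21}. The same restriction appears in the extension to systems \cite{CaCV26}. Other recent work concerns the resolvent problem, under weak geometric assumptions and with error estimates \cite{BDG25}, and localisation near band edges \cite{CT25}.

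In this article we answer the question affirmatively and show that randomness plays no part in the answer. The spectra converge to $\G$ for \emph{every} measurable soft set with the extension property (Theorem \ref{th:main}). Its components need not be bounded, regular or uniformly separated. The same method gives the theorem of \cite{CCV17} without its auxiliary hypotheses, in every open set of finite measure (Theorem \ref{th:domain}).

We then ask how fast the convergence is. Under a finite range of dependence both edges of each gap of $\G$ are approximated with error $O(\e^2)$, and this order is exact at every upper edge outside $\Sigma$ (Theorem \ref{th:gaps}). If the medium is obtained from independent variables by a local rule, then in addition no spurious gaps occur away from $\Sigma$ and from the zeros of $\beta_\infty$ (Theorem \ref{th:bands}). We do not know whether this last statement holds for all media with a finite range of dependence. Ergodicity alone gives no rate (Theorem \ref{th:slow}). Systems are not treated here.

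The elimination of the soft component follows \cite{Zh05,CCV17}, and the idea of placing quasimodes in cubes with a nearly maximal average is from \cite{CCV21}. In that paper, independence is used to find nearly periodic repetitions of such a cube, on which one can homogenise. We maximise instead the average plus a small multiple of a strictly convex function of the effective conductivity of the cube. Subadditivity then forces a near-maximiser to be nearly homogeneous. The conductivity of a cube is the quantity used by Dal Maso and Modica \cite{DMM86}, and the use of its additivity defect is in the spirit of Armstrong and Smart \cite{AS16}. The maximisation, and also Lemma \ref{lem:excess}, were suggested by ergodic optimisation \cite{Je19}.

The paper is arranged as follows. Section \ref{sec:setting} contains the setting and the reduction to the stiff component. In Section \ref{sec:limit} we select the cubes and pass to the limit on them, and in Section \ref{sec:main} we prove the main theorem. Sections \ref{sec:random} and \ref{sec:rate} deal with ergodic media and with rates. The example of slow convergence is in Section \ref{sec:example}.

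Throughout, $n\ge2$ and $0<\e\le1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of the real space $L^2(\R^n)$, and $\Sp$ for the spectrum. For a bilinear form $a$ we set $a(u)=a(u,u)$ and $(a-\la)(u,\varphi)=a(u,\varphi)-\la(u,\varphi)$. For $k\in\Z^n$ we put $\square_k=k+[0,1)^n$ and denote its indicator by $\one_k$. A \emph{lattice cube} is a cube that is a union of cells $\square_k$. Matrices carry the Frobenius norm. The positive constants $c,C$ may change from line to line and do not depend on $\e$.

\section{Setting and auxiliary estimates}\label{sec:setting}

\subsection{The operator and its soft component}

Let $\OO\subset\R^n$ be measurable, let $\chi$ be the indicator of $\R^n\setminus\OO$, and let $A_1$ be a symmetric positive-definite matrix. We study the operator $\A^\e=-\dv A^\e\nabla$ in $L^2(\R^n)$, where
\[
A^\e(x)=\chi(x/\e)A_1+\e^2\bigl(1-\chi(x/\e)\bigr)I.
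\]
The unitary dilation to the variable $y=x/\e$ turns its form into
\[
a^\e(u,\varphi)=\e^{-2}\int\chi A_1\nabla u\cdot\nabla\varphi+\int_\OO\nabla u\cdot\nabla\varphi,\qquad u,\varphi\in H^1(\R^n).
\]
We work in the variable $y$ unless stated otherwise, and set $\|u\|_\e^2=a^\e(u)+\|u\|^2$. By the spectral theorem, $\la\notin\Sp\A^\e$ if and only if $a^\e-\la$ maps $H^1$ isomorphically onto its dual, and
\begin{equation}\label{infsup}
\inf_{u\ne0}\,\sup_{\varphi\neq0}\frac{|(a^\e-\la)(u,\varphi)|}{\|u\|_\e\|\varphi\|_\e}=\inf_{s\in\Sp\A^\e}\frac{|s-\la|}{s+1}.
\end{equation}

Let $Z=\{z\in H^1(\R^n):\chi z=0\}$, and note that $\chi\nabla z=0$ for $z\in Z$. The form $\|\nabla z\|^2$ on $Z$ defines a self-adjoint operator $-\Delta_\OO$ in the $L^2$-closure of $Z$. We denote its spectrum by $\Sigma$.

\begin{assumption}\label{ass:ext}
There is $C_{\rm ext}$ such that for every $u\in H^1(\R^n)$ some $u'\in u+Z$ satisfies $\|\nabla u'\|\le C_{\rm ext}\|\chi\nabla u\|$.
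\end{assumption}

\begin{lemma}\label{lem:trivial}
If $0\in\Sigma$, then $\Sp\A^\e=\Sigma=[0,\infty)$ for all $\e$.
\end{lemma}

\begin{proof}
Take $z_i\in Z$ with $\|z_i\|=1$ and $\|\nabla z_i\|\to0$, and fix $\xi\in\R^n$. One of the functions $\cos(\xi\cdot y)$, $\sin(\xi\cdot y)$, call it $h_i$, satisfies $\|h_iz_i\|^2\ge1/2$. For $\varphi\in H^1$, integration by parts gives
\[
(a^\e-|\xi|^2)(h_iz_i,\varphi)=\int h_i\nabla z_i\cdot\nabla\varphi-\int\varphi\,\nabla z_i\cdot\nabla h_i=o(1)\|\varphi\|_{H^1}.
\]
Hence $|\xi|^2\in\Sp\A^\e$. Restricting to $\varphi\in Z$ shows that $|\xi|^2\in\Sigma$.
\end{proof}

From now on we suppose that Assumption \ref{ass:ext} holds and that $0\notin\Sigma$. Then $\|z\|\le C\|\nabla z\|$ on $Z$, and
\[
H^1(\R^n)=W\oplus Z,\qquad W:=\bigl\{w\in H^1(\R^n):(\nabla w,\nabla z)=0\ \ \forall z\in Z\bigr\}.
\]
This sum is orthogonal for $a^\e$. The $W$-component $\widetilde u$ of $u$ minimises the Dirichlet integral over $u+Z$. Therefore
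\begin{equation}\label{proj}
\|\nabla\widetilde u\|\le C\|\chi\nabla u\|,\qquad\|u-\widetilde u\|\le C\|\nabla u\|_{L^2(\OO)},\qquad\|\widetilde u\|_\e\le C\|u\|_\e,
\end{equation}
and
\begin{equation}\label{coerc}
c\,\e^{-2}\|\nabla w\|^2\le a^\e(w)\le C\e^{-2}\|\nabla w\|^2\qquad\forall w\in W.
\end{equation}

\subsection{The function $\beta_\infty$}

In the rest of this section $\la$ ranges over a compact interval $J\subset\R\setminus\Sigma$. Constants depend only on $n$, $A_1$, $C_{\rm ext}$, $J$ and a lower bound for $\dist(\Sigma,J\cup\{0\})$. For $f\in L^2$ let $G_\la f\in Z$ be the solution of
\[
(\nabla G_\la f,\nabla z)-\la(G_\la f,z)=(f,z)\qquad\forall z\in Z,
\]
and put
\[
m_\la(f,g):=\la(f,g)+\la^2(G_\la f,g).
\]
This is the form of the function $\la\nu/(\nu-\la)$ of the operator $\nu=-\Delta_\OO$, with the convention $\nu=\infty$ on $Z^\perp$. The derivative of this function in $\la$ is $\nu^2/(\nu-\la)^2$. Hence for $\la<\la'$ in $J$,
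\begin{equation}\label{mono}
c(\la'-\la)\|f\|^2\le m_{\la'}(f)-m_\la(f)\le C(\la'-\la)\|f\|^2 .
\end{equation}
Here $c$ depends only on $\min\Sigma$ and $\max_J|\la|$.

\begin{lemma}\label{lem:decay}
One has $|m_\la(\one_k,\one_l)|\le Ce^{-c|k-l|}$ for all $k,l\in\Z^n$.
\end{lemma}

\begin{proof}
We use the argument of Combes and Thomas \cite{CoT73}. Let $\rho$ be bounded with $|\nabla\rho|\le\kappa\le1$. Multiplication by $e^{\pm\rho}$ preserves $Z$. Replacing $(z,\zeta)$ by $(e^{-\rho}z,e^\rho\zeta)$ changes the form $(\nabla z,\nabla\zeta)-\la(z,\zeta)$ by at most $C\kappa\|z\|_{H^1}\|\zeta\|_{H^1}$. For a small fixed $\kappa$ the new form is still boundedly invertible on $Z$, so $\|e^\rho G_\la e^{-\rho}\|\le C$. Now take $\rho(y)=\kappa\min\{|y-l|,|k-l|\}$.
\end{proof}

We define
\[
v_k=v_k(\la):=\sum_{l\in\Z^n}m_\la(\one_k,\one_l),\qquad v:=\sum_kv_k\one_k,\qquad v(Q):=\fint_Qv,\qquad\beta_\ell(\la):=\sup_Qv(Q),
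\]
where the supremum is over lattice cubes of side $\ell$. The function $v$ is bounded. Tiling a large cube by smaller ones gives $\beta_L\le\beta_\ell+C\ell/L$, so the limit
\[
\beta_\infty(\la):=\lim_{\ell\to\infty}\beta_\ell(\la)=\inf_\ell\beta_\ell(\la)
\]
exists. By Lemma \ref{lem:decay}, for a lattice cube of side $\ell$,
\begin{equation}\label{cube}
m_\la(\one_Q)=\ell^nv(Q)+O(\ell^{n-1}).
\end{equation}
It follows that $\beta_\infty$ is unchanged by translations of $\OO$ and that, by \eqref{mono},
\begin{equation}\label{slope}
c(\la'-\la)\le\beta_\infty(\la')-\beta_\infty(\la)\le C(\la'-\la),\qquad\la<\la'\text{ in }J.
\end{equation}

Suppose that $\OO$ consists of separate Lipschitz inclusions of bounded size. Then $v_k=\la+\la^2\int_{\square_k}b_\la$, where $b_\la$ vanishes outside $\OO$ and solves $-\Delta b_\la-\la b_\la=1$ in each inclusion. In this case $\beta_\infty$ is the function introduced in \cite[Section 5]{CCV21}.

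\begin{lemma}\label{lem:average}
For $u,\varphi\in H^1(\R^n)$ and every integer $\ell\ge1$,
\begin{gather}
\Bigl|m_\la(u,\varphi)-\int vu\varphi\Bigr|\le C\bigl(\|\nabla u\|\|\varphi\|+\|u\|\|\nabla\varphi\|\bigr),\label{av1}\\
m_\la(u)\le\beta_\ell(\la)\|u\|^2+C\ell\|u\|\|\nabla u\|.\label{av2}
\end{gather}
\end{lemma}

\begin{proof}
Let $u_k,\varphi_k$ be the means of $u,\varphi$ over $\square_k$. By the Poincar\'e inequality, replacing $u,\varphi$ by the corresponding step functions costs no more than the right-hand side of \eqref{av1}. The difference then becomes $\sum_{k,l}m_\la(\one_k,\one_l)u_k(\varphi_l-\varphi_k)$. This is bounded using Lemma \ref{lem:decay} and the inequality $\sum_k|\varphi_{k+h}-\varphi_k|^2\le|h|^2\|\nabla\varphi\|^2$.

For \eqref{av2}, let $u^\ell$ be the step function of the means of $u$ over a tiling by lattice cubes of side $\ell$. Then $\int(v-\beta_\ell)(u^\ell)^2\le0$, while $\|u^\ell\|\le\|u\|$ and $\|u-u^\ell\|\le C\ell\|\nabla u\|$. It remains to apply \eqref{av1}.
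\end{proof}

\subsection{Reduction to the stiff component}

On $W$ we introduce
\[
q^\e_\la:=a^\e-m_\la,\qquad E^\e(\la):=\inf\bigl\{q_\la^\e(w):w\in W,\ \|w\|=1\bigr\}.
\]
By \eqref{mono}, $E^\e$ is continuous and strictly decreasing on each component of $\R\setminus\Sigma$.

\begin{lemma}\label{lem:schur}
(a) If $E^\e(\la)>0$, then $\la\notin\Sp\A^\e$. If $E^\e(\la)=0$, then $\la\in\Sp\A^\e$.

(b) If $\dist(\la,\Sp\A^\e)\ge\eta>0$, then for each $f\in L^2$ there is $w\in W$ with $q^\e_\la(w,\varphi)=(f,\varphi)$ for all $\varphi\in W$, and $\|w\|_\e\le C_\eta\|f\|$.
\end{lemma}

\begin{proof}
The map $(w,z)\mapsto w+\la G_\la w+z$ is an isomorphism of $W\times Z$ onto $H^1$. By the definition of $G_\la$,
\begin{equation}\label{block}
(a^\e-\la)(w+\la G_\la w+z,\ w'+\la G_\la w'+z')=q^\e_\la(w,w')+(\nabla z,\nabla z')-\la(z,z').
\end{equation}
The form in $z,z'$ is invertible on $Z$. Hence $\la\notin\Sp\A^\e$ exactly when $q^\e_\la$ is invertible on $W$. If $E^\e(\la)>0$, then $q^\e_\la$ is coercive. If $E^\e(\la)=0$, then the Cauchy--Schwarz inequality for $q^\e_\la$, applied to a minimising sequence, shows that it is not invertible.

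In (b) the solution $w$ therefore exists. The function $u=w+\la G_\la w$ satisfies $(a^\e-\la)(u,\varphi)=(f,\widetilde\varphi)$ for all $\varphi\in H^1$. Since $w=\widetilde u$, the bound follows from \eqref{infsup} and \eqref{proj}.
\end{proof}

\begin{lemma}\label{lem:bottom}
For every integer $\ell\ge1$ one has $E^\e(\la)\ge-\beta_\ell(\la)-C\ell^2\e^2$. For every lattice cube $Q$ of side $\ell$ there is $w_Q\in W$, equal to $1$ on $Q\setminus\OO$, such that
\begin{equation}\label{test}
q^\e_\la(w_Q)\le\ell^n\bigl(-v(Q)+C\e^{-2}\ell^{-1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{coerc}, \eqref{av2} and Young's inequality. For the second, let $w_Q$ be the $W$-component of $\max\{0,1-\dist(\cdot,Q)\}$. By \eqref{proj} we have $\|\nabla w_Q\|^2+\|w_Q-\one_Q\|^2\le C\ell^{n-1}$. Now use \eqref{coerc} and \eqref{cube}.
\end{proof}

\section{Limit equations on selected cubes}\label{sec:limit}

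We fix $\la\notin\Sigma$ throughout this section.

\subsection{Oscillating test functions}

Let $\e\to0$ along a sequence, and let $y_\e\in\Z^n$. In this subsection we use the variable $x=\e(y-y_\e)$. We carry all forms and spaces over by the corresponding unitary map and keep their names. We write $\chi^\e(x)=\chi(y)$ and $v^\e(x)=v(y)$. In these terms $\|\cdot\|_\e$ is uniformly equivalent to the $H^1$-norm on $W$, and \eqref{proj}, \eqref{av1} give
\begin{equation}\label{scaled}
\|\nabla\widetilde u\|\le C\|\chi^\e\nabla u\|,\qquad\|u-\widetilde u\|\le C\e\|\nabla u\|,\qquad\Bigl|m_\la(u,\varphi)-\int v^\e u\varphi\Bigr|\le C\e\|u\|_{H^1}\|\varphi\|_{H^1}.
\end{equation}

\begin{definition}\label{def:pair}
Let $B$ be a constant symmetric matrix and let $b\in\R$. The sequence has the \emph{effective pair} $(B,b)$ if there are $N^\e_1,\dots,N^\e_n\in H^1_{\rm loc}(\R^n)$ such that on every ball $U$:

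1) $N_j^\e\to0$ and $\e\nabla N_j^\e\to0$ in $L^2(U)$;

2) $g_j^\e:=\chi^\e A_1(e_j+\nabla N_j^\e)\rightharpoonup Be_j$ in $L^2(U)$, and $\dv g_j^\e\to0$ in $H^{-1}(U)$;

3) $v^\e\rightharpoonup b$ in $L^2(U)$.
\end{definition}

The next lemma is an instance of the method of Murat and Tartar \cite{MT97}.

\begin{lemma}\label{lem:tartar}
Suppose that the sequence has the effective pair $(B,b)$. For every $\varphi\in C_0^\infty(\R^n)$ there are $\varphi^\e\in W$ with $\varphi^\e\to\varphi$ in $L^2$ such that
\[
q^\e_\la(w^\e,\varphi^\e)\to\int\bigl(B\nabla w\cdot\nabla\varphi-bw\varphi\bigr)
\]
whenever $w^\e\in W$ and $w^\e\rightharpoonup w$ in $H^1$. Moreover, $B$ is positive definite.
\end{lemma}

\begin{proof}
Put $\psi^\e=\varphi+\sum_jN^\e_j\partial_j\varphi$ and let $\varphi^\e$ be its $W$-component. Then $\e\nabla\psi^\e\to0$ in $L^2$, and
\[
\chi^\e A_1\nabla\varphi^\e=\chi^\e A_1\nabla\psi^\e=\sum_jg^\e_j\partial_j\varphi+o(1)\qquad\text{in }L^2.
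\]
By \eqref{scaled}, $\varphi^\e\to\varphi$ in $L^2$ and $\nabla\varphi^\e$ is bounded in $L^2$. The soft part of $a^\e(w^\e,\varphi^\e)$ is thus $O(\e^2)$. Since $w^\e\to w$ in $L^2_{\rm loc}$, we obtain
\[
a^\e(w^\e,\varphi^\e)=\sum_j\int g^\e_j\cdot\nabla(w^\e\partial_j\varphi)-\sum_j\int w^\e g_j^\e\cdot\nabla\partial_j\varphi+o(1)\ \longrightarrow\ \int B\nabla w\cdot\nabla\varphi.
\]
Also $m_\la(w^\e,\varphi^\e)=\int v^\e w^\e\varphi+o(1)\to b\int w\varphi$, by \eqref{scaled}.

Finally, take $w^\e=\varphi^\e$ in the last display. Coercivity on $W$ and lower semicontinuity give $c\|\nabla\varphi\|^2\le\int B\nabla\varphi\cdot\nabla\varphi$ for all $\varphi$. Hence $B\ge cI$.
\end{proof}

\begin{corollary}\label{cor:inner}
If the sequence has the effective pair $(B,b)$ and $b\in\Sp(-\dv B\nabla)$, then $\dist(\la,\Sp\A^\e)\to0$.
\end{corollary}

\begin{proof}
Suppose that the distance stays above some $\eta>0$ along a subsequence. For $f\in L^2$, the solutions given by Lemma \ref{lem:schur}(b) are bounded in $H^1$. By Lemma \ref{lem:tartar}, any weak limit $w$ satisfies $-\dv B\nabla w-bw=f$. The self-adjoint operator $-\dv B\nabla-b$ is therefore surjective, hence invertible. This is a contradiction.
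\end{proof}

\subsection{Selection of the cubes}

We return to the variable $y$. For $\delta\in(0,1)$ let $A_\delta=\chi A_1+\delta(1-\chi)I$. For a lattice cube $Q$ define a symmetric matrix $\ba(Q)$ by
\[
\ba(Q)e\cdot e=\min_{\phi\in H^1_0(Q)}\fint_QA_\delta(e+\nabla\phi)\cdot(e+\nabla\phi),\qquad e\in\R^n,
\]
and call the minimiser $\phi_{Q,e}$. Then $0\le\ba(Q)\le CI$, with $C$ independent of $\delta$. The Euler--Lagrange equation and the maximum principle give
\begin{equation}\label{flux}
\fint_QA_\delta(e+\nabla\phi_{Q,e})=\ba(Q)e,\qquad|\phi_{Q,e}|\le|e|\operatorname{diam}Q.
\end{equation}
When $Q$ is tiled by equal lattice cubes $Q'$, we write $\langle\cdot\rangle$ for the average over the $Q'$. Gluing the minimisers shows that $\ba(Q)\le\langle\ba(Q')\rangle$.

\begin{lemma}\label{lem:select}
For each $\delta\in(0,1)$ there is a power of two $\ell=\ell(\delta)$ with the following property. For every power of two $L\ge\ell$ there is a lattice cube $Q$ of side $L$ whose tiling by cubes $Q'$ of side $\ell$ satisfies
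\[
\bigl\langle|\ba(Q')-\ba(Q)|^2\bigr\rangle\le\delta^4,\qquad\bigl\langle|v(Q')-\beta_\infty(\la)|\bigr\rangle\le C\delta .
\]
The constant $C$ is independent of $\delta$ and $L$.
\end{lemma}

\begin{proof}
Put $F(Q)=v(Q)+\delta|\ba(Q)|^2$. For any tiling we have $v(Q)=\langle v(Q')\rangle$ and
\[
\bigl\langle|\ba(Q')-\ba(Q)|^2\bigr\rangle=\bigl\langle|\ba(Q')|^2\bigr\rangle-|\ba(Q)|^2-2\tr\bigl[\ba(Q)\bigl(\langle\ba(Q')\rangle-\ba(Q)\bigr)\bigr].
\]
The trace is non-negative, being that of a product of two non-negative matrices. Hence
\begin{equation}\label{defect}
\delta\bigl\langle|\ba(Q')-\ba(Q)|^2\bigr\rangle\le\langle F(Q')\rangle-F(Q).
\end{equation}
Let $f_L$ be the supremum of $F$ over lattice cubes of side $L$. By \eqref{defect}, $f_L$ is non-increasing along powers of two. Since $\beta_L\le f_L\le\beta_L+C\delta$, its limit $f_\infty$ lies in $[\beta_\infty,\beta_\infty+C\delta]$.

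Choose $\ell$ with $f_\ell\le f_\infty+\delta^5/2$. Given $L\ge\ell$, choose $Q$ of side $L$ with $F(Q)\ge f_\infty-\delta^5/2$. Then
\[
f_\ell-\delta^5\le F(Q)\le\langle F(Q')\rangle\le f_\ell .
\]
Together with \eqref{defect}, this gives the first claim. Each $F(Q')$ is at most $f_\ell$, so also $\langle|F(Q')-f_\ell|\rangle\le\delta^5$. The second claim follows because $|F(Q')-v(Q')|\le C\delta$ and $|f_\ell-\beta_\infty|\le C\delta$.
\end{proof}

\begin{proposition}\label{prop:select}
Every sequence $\e\to0$ has a subsequence which, for suitable $y_\e$ and $B$, has the effective pair $(B,\beta_\infty(\la))$.
\end{proposition}

\begin{proof}
Let $\delta=\delta(\e)\to0$ so slowly that $\e\ell(\delta)\to0$ and $\e^2/\delta\to0$. Choose a power of two $L$ such that $R:=\e L$ lies in $[\delta^{-1/(2n)},2\delta^{-1/(2n)})$. Then $R\to\infty$, $R^n\delta\to0$, and $L>\ell$ for small $\e$. Let $Q$ be the cube of Lemma \ref{lem:select} and let $y_\e$ be its centre. Along a subsequence, $\ba(Q)\to B$.

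Let $\phi_j$ equal $\phi_{Q',e_j}$ on each tile $Q'$ and vanish outside $Q$. With $x=\e(y-y_\e)$, set
\[
N_j^\e(x)=\e\phi_j(y),\qquad h^\e_j(x)=A_\delta(y)\bigl(e_j+\nabla\phi_j(y)\bigr).
\]
In the variable $x$, the cube $Q$ has side $R$ and the tiles have side $\e\ell\to0$. Fix a ball $U$; it lies in $Q$ for small $\e$.

By \eqref{flux}, $|N_j^\e|\le C\e\ell\to0$. The mean energy on each tile is at most $C$, so
\[
\|\chi^\e\nabla N_j^\e\|_{L^2(U)}^2+\delta\|\nabla N_j^\e\|^2_{L^2(U)}\le C_U .
\]
This proves condition 1) of Definition \ref{def:pair}. It also shows that $h_j^\e$ is bounded in $L^2(U)$ and that $\|h_j^\e-g_j^\e\|_{L^2(U)}\le C_U\delta^{1/2}$.

The means of $h_j^\e$ and $v^\e$ over a tile are $\ba(Q')e_j$ and $v(Q')$. By Lemma \ref{lem:select}, the step functions with these values differ from $\ba(Q)e_j$ and $\beta_\infty(\la)$ by at most $CR^n\delta$ in $L^1(U)$. Since the tiles shrink, $h_j^\e\rightharpoonup Be_j$ and $v^\e\rightharpoonup\beta_\infty(\la)$.

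It remains to control the divergence. Let $\Phi=\phi_{Q,e_j}$. As $\Phi$ is the minimiser in $Q$,
\[
\fint_QA_\delta\nabla(\phi_j-\Phi)\cdot\nabla(\phi_j-\Phi)=\bigl(\langle\ba(Q')\rangle-\ba(Q)\bigr)e_j\cdot e_j\le\delta^2 .
\]
The field $A_\delta(e_j+\nabla\Phi)$ is divergence-free in $Q$. So $h_j^\e$ is within $C(R^n\delta^2)^{1/2}$, in $L^2(U)$, of a divergence-free field. Hence $\dv g_j^\e\to0$ in $H^{-1}(U)$.
\end{proof}

\section{Convergence of spectrum in the whole space}\label{sec:main}

We say that closed sets $X^\e\subset\R$ converge to $X$ in the Hausdorff sense if:

(H1) $\dist(\la,X^\e)\to0$ for every $\la\in X$;

(H2) whenever $\la^\e\in X^\e$ and $\la^\e\to\la$ along a sequence $\e\to0$, one has $\la\in X$.

\noindent The points of $\Sigma$ are handled by the following lemma, in which $\widehat z$ is the Fourier transform of $z$.

\begin{lemma}\label{lem:sigma}
Let $\nu\ge0$, and let $z$ be in the domain of $-\Delta_\OO$ with $\|z\|=1$ and $\|(-\Delta_\OO-\nu)z\|\le\eta$. Then for all $\varphi\in H^1$,
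\begin{equation}\label{quasi}
|(a^\e-\nu)(z,\varphi)|\le C\eta\|\varphi\|_\e+\nu|(z,\widetilde\varphi)|.
\end{equation}
Moreover,
\[
\inf_{s\in\Sp\A^\e}\frac{|s-\nu|}{s+1}\le C\eta+C\nu\biggl(\int\frac{|\widehat z(\xi)|^2\,d\xi}{1+\e^{-2}|\xi|^2}\biggr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $a^\e(z,\widetilde\varphi)=0$, we have
\[
(a^\e-\nu)(z,\varphi)=\bigl((-\Delta_\OO-\nu)z,\varphi-\widetilde\varphi\bigr)-\nu(z,\widetilde\varphi),
\]
and \eqref{quasi} follows from \eqref{proj}. By \eqref{proj} and \eqref{coerc}, $\|\widetilde\varphi\|^2+\e^{-2}\|\nabla\widetilde\varphi\|^2\le C\|\varphi\|^2_\e$. The second claim now follows from Plancherel's theorem and \eqref{infsup}.
\end{proof}

\begin{theorem}\label{th:main}
Let $\OO\subset\R^n$ be any measurable set satisfying Assumption \ref{ass:ext}. As $\e\to0$, the spectra $\Sp\A^\e$ converge in the Hausdorff sense to
\[
\G=\Sigma\cup\bigl\{\la\in\R\setminus\Sigma:\ \beta_\infty(\la)\ge0\bigr\}.
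\]
If $0\in\Sigma$, this is understood as $\G=\Sigma=[0,\infty)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:trivial} we may assume that $0\notin\Sigma$.

Let $\la\in\Sigma$. For each $\eta>0$ there is $z$ as in Lemma \ref{lem:sigma} with $\nu=\la$. For fixed $z$ the integral in that lemma tends to zero by dominated convergence. Hence $\dist(\la,\Sp\A^\e)\to0$.

Let $\la\notin\Sigma$ and $\beta_\infty(\la)\ge0$. By Proposition \ref{prop:select}, every sequence $\e\to0$ has a subsequence with an effective pair $(B,\beta_\infty(\la))$. The matrix $B$ is positive definite, so $\Sp(-\dv B\nabla)=[0,\infty)$. By Corollary \ref{cor:inner}, $\dist(\la,\Sp\A^\e)\to0$ along this subsequence. This proves (H1).

Finally, let $\la\notin\G$, and fix $\ell$ with $\beta_\ell(\la)<0$. By Lemma \ref{lem:bottom} and \eqref{mono}, for $\la'$ near $\la$,
\[
E^\e(\la')\ge-\beta_\ell(\la)-C\ell^2\e^2-C|\la'-\la| .
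\]
By Lemma \ref{lem:schur}(a), a fixed neighbourhood of $\la$ contains no spectrum for small $\e$. This proves (H2).
\end{proof}

\section{Ergodic media and domains of finite measure}\label{sec:random}

Let $(T_y)_{y\in\R^n}$ be an ergodic dynamical system on a probability space $(\Omega,\mathcal F,P)$. Let $\OO_\omega=\{y:T_y\omega\in\Omega_0\}$ for some $\Omega_0\in\mathcal F$. We impose the following conditions, which are implied by \cite[Assumption 3.1]{CCV17} and also by the main assumption of \cite{CCV21}.

\begin{assumption}\label{ass:incl}
Almost surely, $\OO_\omega$ is a union of Lipschitz domains $\OO^i$ whose diameters are at most a fixed $d_0$. There are disjoint open sets $U^i\supset\overline{\OO^i}$ and a constant $C_\omega$ such that every $u\in H^1(U^i)$ agrees outside $\OO^i$ with some $u'\in H^1(U^i)$ satisfying $\|\nabla u'\|_{L^2(U^i)}\le C_\omega\|\nabla u\|_{L^2(U^i\setminus\OO^i)}$.
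\end{assumption}

Under this assumption $Z=\bigoplus_iH^1_0(\OO^i)$. The set $\Sigma$ is the closure of the union of the Dirichlet spectra of the $\OO^i$, and $0\notin\Sigma$. Assumption \ref{ass:ext} holds, with one constant, for the union of any subfamily of the inclusions.

The operator $G_{-1}$ is the strong limit of $(-\Delta+t\chi+1)^{-1}$ as $t\to\infty$. So it and its bounded Borel functions depend measurably on $\chi\in L^1_{\rm loc}$. The spectrum of an ergodic self-adjoint operator is almost surely constant \cite{PF92}, so $\Sigma$ is non-random. The same holds for $\beta_\infty(\la)$, which is translation invariant. Each $v_k(\la)$ involves only the inclusions meeting $\square_k$, so it is locally Lipschitz in $\la$, uniformly in $k$. Exceptional null sets can therefore be chosen independently of $\la$. Theorem \ref{th:main} now gives the answer to the question of \cite{CCV21}.

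\begin{corollary}
Under Assumption \ref{ass:incl}, with no mixing condition, $\Sp\A^\e(\omega)$ converges almost surely to the non-random set $\G$.
\end{corollary}

Now let $S\subset\R^n$ be a non-empty open set, and fix $C_0\ge0$. As in \cite{CCV17}, we keep the inclusions $\e\OO^i$ that lie in $S$ at distance greater than $C_0\e$ from $\partial S$, and fill the others with stiff material. Let $\A^\e_S(\omega)$ be the resulting operator with the Dirichlet condition on $\partial S$. Put $\beta(\la)=\int_\Omega v_0(\la)\,dP$, which is the Zhikov function, and
\[
A_1^{\rm hom}e\cdot e=\inf_{\phi\in W^{1,2}(\Omega)}\int_{\Omega\setminus\Omega_0}A_1(e+\nabla_\omega\phi)\cdot(e+\nabla_\omega\phi)\,dP.
\]
Here $\nabla_\omega$ is the generator of the dynamical system and $W^{1,2}(\Omega)$ is its domain. Let $\mathcal L_S$ be the Dirichlet operator $-\dv A_1^{\rm hom}\nabla$ in $S$. The limit set below is the one found for bounded $S$ in \cite{CCV17,CCV21}, under stronger hypotheses.

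\begin{theorem}\label{th:domain}
Suppose that Assumption \ref{ass:incl} holds and that $S$ has finite measure. Then almost surely $\Sp\A^\e_S(\omega)$ converges in the Hausdorff sense to
\[
\Sigma\cup\{\la\notin\Sigma:\beta(\la)\in\Sp\mathcal L_S\}.
\]
\end{theorem}

\begin{proof}
The constants of Section \ref{sec:setting} are uniform over subfamilies of the inclusions. For the retained subfamily $Z\subset H^1_0(S/\e)$. Hence Lemmas \ref{lem:schur} and \ref{lem:sigma} hold for $\A_S^\e$, with $W$ replaced by $W\cap H^1_0(S/\e)$.

We first check that the full medium, with $y_\e=0$, has the effective pair $(A_1^{\rm hom},\beta(\la))$. Condition 3) of Definition \ref{def:pair} follows from the ergodic theorem. For fixed $\delta$ the field $A_\delta$ is uniformly elliptic. By \cite[Chapter 7]{ZKO94}, there are stationary, square integrable, mean-zero gradients $\nabla\phi_j$ such that $A_\delta(e_j+\nabla\phi_j)$ is divergence-free. This flux has mean $B_\delta e_j$, and the mean energy is $B_\delta e_j\cdot e_j$, where
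\[
B_\delta e\cdot e=\inf_{\phi\in W^{1,2}(\Omega)}\int_\Omega A_\delta(e+\nabla_\omega\phi)\cdot(e+\nabla_\omega\phi)\,dP .
\]
Interchanging the infima in $\delta$ and $\phi$ shows that $B_\delta\to A_1^{\rm hom}$ as $\delta\to0$. By the ergodic theorem, the rescaled fluxes and energy densities converge weakly to their means. Also $N^\e_j=\e\phi_j(\cdot/\e)$, normalised to have mean zero on the unit ball, tends to zero in $L^2_{\rm loc}$. Letting $\delta=\delta(\e)\to0$ slowly along the values $1/i$ gives conditions 1) and 2), as in Proposition \ref{prop:select}.

On compact subsets of $S$, deleting the inclusions near $\partial S$ does not affect $\chi^\e$ or $v^\e$ for small $\e$. So Lemma \ref{lem:tartar} holds for $\varphi\in C^\infty_0(S)$. The proof of Corollary \ref{cor:inner} then gives (H1) at every $\la\notin\Sigma$ with $\beta(\la)\in\Sp\mathcal L_S$.

Next, let $I$ be an open interval with rational endpoints that meets $\Sigma$. The stationary random measure $U\mapsto\tr\bigl(\one_U\one_I(-\Delta_\OO)\one_U\bigr)$ is non-zero. Apply the ergodic theorem to it on a ball compactly contained in $S$. For all small $\e$, some retained inclusion then has an eigenvalue in $I$. Its normalised eigenfunction satisfies $|\widehat z|\le C$, because its support has diameter at most $d_0$. Splitting the integral in Lemma \ref{lem:sigma} at $|\xi|=\e^{1/2}$ bounds it by $C\e$. This gives (H1) on $\Sigma$.

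For (H2), note that $H^1_0(S)$ embeds compactly in $L^2(S)$, so the spectra are discrete. Let eigenvalues $\la^\e$ converge to $\la\notin\Sigma$. By \eqref{block} there are $w^\e\in W\cap H_0^1(S)$, in the variable $x$, with $\|w^\e\|=1$ and $q^\e_{\la^\e}(w^\e,\cdot)=0$ on this space. They are bounded in $H^1_0(S)$, so a subsequence converges weakly in $H^1_0(S)$ and strongly in $L^2$ to some $w\ne0$. By \eqref{mono} and Lemma \ref{lem:tartar}, $\mathcal L_Sw=\beta(\la)w$.
\end{proof}

\section{Rate of convergence under a finite range of dependence}\label{sec:rate}

We return to the whole space.

\begin{assumption}\label{ass:range}
The random set $\OO_\omega$ satisfies Assumption \ref{ass:incl} with a non-random constant $C_\omega$, and with $U^i$ the $r_0$-neighbourhood of $\OO^i$ for a fixed $r_0>0$. Its law is invariant under $\Z^n$; invariance under $\R^n$ is not required. The restrictions of $\chi$ to any two sets that are more than a fixed distance apart are independent.
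\end{assumption}

This covers the finite-range setting of \cite{CCV21}. It also covers the lattice models of \cite[Section 7]{CCV17}, once their random shift, which does not affect the spectrum, is removed. As before, $\Sigma$ and $\beta_\infty$ are non-random.

\subsection{Edges of the gaps}

Let $\square_k^*$ be the union of $\square_k\setminus\OO$ and all inclusions with barycentre in $\square_k$. For $w\in H^1$, with means $w_k$ over $\square_k$, put
\[
\bar w=\sum_kw_k\one_{\square_k^*},\qquad p_k=p_k(\la)=m_\la(\one_{\square^*_k}).
\]
Since $G_\la$ acts on each inclusion separately, and by the Poincar\'e inequality,
\[
m_\la(\bar w)=\sum_kp_kw_k^2,\qquad\|\bar w\|\le C\|w\|,\qquad\|w-\bar w\|\le C\|\nabla w\|.
\]
The field $(p_k)$ is stationary and has a finite range of dependence, which does not depend on $\la$.

For finite $X\subset\Z^n$ let $s(X)=\esssup\sum_{k\in X}p_k$, and let $|\partial X|$ be the number of lattice edges leaving $X$. Let $\Lambda_\ell=\{1,\dots,\ell\}^n$. By independence, the supremum of $\sum p_k$ over all translates of $\Lambda_\ell$ is almost surely $s(\Lambda_\ell)$. Comparing with \eqref{cube} and using the subadditivity of $s$, we get
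\begin{equation}\label{ess}
\beta_\infty(\la)=\lim_{\ell\to\infty}\ell^{-n}s(\Lambda_\ell)=\inf_\ell\ell^{-n}s(\Lambda_\ell).
\end{equation}

\begin{lemma}\label{lem:excess}
Let $\la\notin\Sigma$, and suppose that $|p_k(\la)|\le K$ with $K>0$. Then almost surely
\begin{equation}\label{excess}
\sum_{k\in X}\bigl(p_k-\beta_\infty(\la)\bigr)\le CK|\partial X|\qquad\text{for all finite }X\subset\Z^n,
\end{equation}
with $C$ independent of $\la$. Consequently, for all $w\in H^1$,
\begin{equation}\label{excess2}
m_\la(\bar w)\le\beta_\infty(\la)\|w\|^2+CK\|w\|\|\nabla w\|.
\end{equation}
\end{lemma}

\begin{proof}
Fix a non-empty $X$ and a large cube $\Lambda=\Lambda_\ell$. Choose one realisation $(p'_k)$ with $\sum_\Lambda p'_k\ge s(\Lambda)-K$ and $\sum_Yp_k'\le s(Y)$ for all $Y\subset\Lambda$.

Let $X'\subset\Lambda$ be a translate of $X$. Let $Y$ consist of the points of $\Lambda$ whose distance from $X'$ exceeds the range of dependence. At most $C|\partial X|$ points of $\Lambda$ lie outside $X'\cup Y$. By independence,
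\[
s(X)+s(Y)=s(X'\cup Y)\le s(\Lambda)+CK|\partial X|.
\]
On the other hand,
\[
s(Y)\ge\sum_Yp'_k\ge s(\Lambda)-\sum_{X'}p_k'-CK|\partial X|.
\]
Hence $s(X)\le\sum_{X'}p'_k+CK|\partial X|$. The average of $\sum_{X'}p_k'$ over all translates $X'\subset\Lambda$ is at most $|X|\ell^{-n}s(\Lambda)+o(1)$ as $\ell\to\infty$. With \eqref{ess}, this proves \eqref{excess}.

Now apply \eqref{excess} to $X=\{k:w_k^2>t\}$ and integrate over $t>0$. This gives
\[
\sum_k(p_k-\beta_\infty)w_k^2\le CK\sum_{|k-l|=1}|w_k^2-w_l^2|\le CK\|w\|\|\nabla w\|.
\]
Since $|\beta_\infty|\le K$ and $0\le\|w\|^2-\sum_kw_k^2\le C\|w\|\|\nabla w\|$, we obtain \eqref{excess2}.
\end{proof}

By continuity in $\la$, the exceptional null set in this lemma can be taken independent of $\la$. The next inequality remains useful arbitrarily close to $\Sigma$.

\begin{lemma}\label{lem:shift}
If $0<\la<\la'$ and $[\la,\la']\cap\Sigma=\emptyset$, then for all $f,g\in L^2$,
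\[
m_\la(f+g)\le m_{\la'}(f)+\frac{\la\la'}{\la'-\la}\|g\|^2.
\]
\end{lemma}

\begin{proof}
For $\nu\in\Sigma\cup\{\infty\}$ put $\mu=\la\nu/(\nu-\la)$ and $\mu'=\la'\nu/(\nu-\la')$, and let $\kappa=\la\la'/(\la'-\la)$. Then $\mu'>\mu$ and $1/\mu=1/\mu'+1/\kappa$. So the quadratic form $\mu's^2+\kappa t^2-\mu(s+t)^2$ has zero determinant and a positive coefficient of $s^2$. It is therefore non-negative, and the spectral theorem gives the claim.
\end{proof}

\begin{theorem}\label{th:gaps}
Under Assumption \ref{ass:range}, let $(\sigma,\tau)$ be a gap of $\G$, that is, a bounded component of $\R\setminus\G$. There are non-random $c,C,\e_0>0$ such that almost surely, for all $\e<\e_0$, the set $\Sp\A^\e$ has a gap $(\sigma^\e,\tau^\e)$ with
\[
0\le\sigma-\sigma^\e\le C\e^2,\qquad|\tau-\tau^\e|\le C\e^2.
\]
If $\tau\notin\Sigma$, then also $\tau-\tau^\e\ge c\e^2$.
\end{theorem}

\begin{proof}
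Since $\beta_\infty(0)=0$ and $\beta_\infty$ increases on each component of $\R\setminus\Sigma$, we have $\sigma\in\Sigma$.

\emph{Step 1: there is no spectrum in $(\sigma,\tau-C\e^2]$.} Let $\la_0$ be the midpoint of the gap and let $\la'\in[\la_0,\tau)$. By \eqref{mono}, $p_k(\la')\ge p_k(\la_0)\ge-C$. The variables $p_k(\la')$ on a fixed sparse sublattice are independent, so \eqref{ess} gives
\[
0>\beta_\infty(\la')\ge c\,\esssup p_0(\la')-C.
\]
Thus $|p_k(\la')|\le C$ uniformly in $\la'\in[\la_0,\tau)$. The lower bound in \eqref{slope} is uniform up to $\tau$, so $\beta_\infty(\la')\le-c(\tau-\la')$.

Take $h=C_1\e^2$, $\la'=\tau-h$ and $\la=\tau-2h$. Use Lemma \ref{lem:shift} with $f=\bar w$ and $g=w-\bar w$, and then \eqref{excess2} and \eqref{coerc}. For $w\in W$ this yields
\[
q^\e_\la(w)\ge\bigl(c\e^{-2}-Ch^{-1}\bigr)\|\nabla w\|^2+ch\|w\|^2-C\|w\|\|\nabla w\|.
\]
For a large fixed $C_1$ and small $\e$, it follows that $E^\e(\la)>0$. By monotonicity, $E^\e>0$ on $(\sigma,\tau-2C_1\e^2]$. By Lemma \ref{lem:schur}(a), this interval lies in a gap of $\Sp\A^\e$, which we call $(\sigma^\e,\tau^\e)$.

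\emph{Step 2: edges that belong to $\Sigma$.} Let $\nu\in\Sigma\cap\{\sigma,\tau\}$ and $\eta>0$. With positive probability, an inclusion with barycentre in $\square_0$ has an eigenvalue within $\eta$ of $\nu$. By independence, almost surely there are two such inclusions somewhere in $\R^n$ whose mutual distance is bounded independently of $\eta$. A linear combination $z$ of the two eigenfunctions satisfies $\|z\|=1$, $\int z=0$ and $\|(-\Delta_\OO-\nu)z\|\le\eta$. By the Poincar\'e inequality,
\[
|(z,\widetilde\varphi)|\le C\|\nabla\widetilde\varphi\|\le C\e\|\varphi\|_\e .
\]

We now argue as in the Temple--Kato inequality \cite{Ka49}. The operator $\mathcal R=(\A^\e+1)^{-1}$ is self-adjoint for the inner product $(\cdot,\cdot)_\e$ of the norm $\|\cdot\|_\e$. With $t=(1+\nu)^{-1}$ we have $((\mathcal R-t)z,\varphi)_\e=-t(a^\e-\nu)(z,\varphi)$. Therefore, using \eqref{quasi},
\[
\|(\mathcal R-t)z\|_\e\le C(\eta+\e),\qquad|((\mathcal R-t)z,z)_\e|\le\eta .
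\]
Let $t_1=(1+\tau^\e)^{-1}$ and $t_2=(1+\sigma^\e)^{-1}$. Since $\mathcal R$ has no spectrum in $(t_1,t_2)$, we have $((\mathcal R-t_1)z,(\mathcal R-t_2)z)_\e\ge0$. Expanding around $t$ and letting $\eta\to0$ gives
\[
(t-t_1)(t_2-t)\le C\e^2.
\]
For $\nu=\sigma$, Step 1 gives $t-t_1\ge c$, so $\sigma-\sigma^\e\le C\e^2$. For $\nu=\tau$ we have $t_2-t\ge c$, so $\tau^\e\le\tau+C\e^2$.

\emph{Step 3: the case $\tau\notin\Sigma$.} Here $\beta_\infty(\tau)=0$. Let $\la$ be close to $\tau$, and take a lattice cube $Q$ of large side $\ell$ with $v(Q)\ge\beta_\infty(\la)-1/\ell$. The inclusions have diameter at most $d_0$ and are at least $2r_0$ apart. So $Q$ contains at least $c\ell^n$ disjoint balls of a fixed radius that do not meet $\OO$. Let $\psi$ be the sum of copies of a fixed non-negative bump function, one in each ball.

Then $\psi\in W$ and $G_\la\psi=0$, and the function $w_Q$ of Lemma \ref{lem:bottom} equals $1$ on the balls. Thus $q^\e_\la(w_Q,\psi)=-\la\int\psi$. By \eqref{test}, for $t>0$ and $\ell\to\infty$,
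\[
q^\e_\la(w_Q+t\psi)\le\ell^n\bigl(-\beta_\infty(\la)-ct+Ct^2\e^{-2}+o(1)\bigr).
\]
Taking $t$ to be a small multiple of $\e^2$, we find that $E^\e(\la)<0$ whenever $\beta_\infty(\la)>-c\e^2$. By \eqref{slope}, $E^\e(\tau-c\e^2)<0$ for a smaller $c$. With Step 1, it follows that $E^\e$ has a zero between $\tau-C\e^2$ and $\tau-c\e^2$. By Lemma \ref{lem:schur}(a), this zero is $\tau^\e$.
\end{proof}

\subsection{Interior of the bands}

We call the medium \emph{locally generated} if, for some $r$, the restriction of $\chi(k+\cdot)$ to $\square_0$ is a fixed measurable function of $(\theta_{k+h})_{|h|_\infty\le r}$. Here the $\theta_k$, $k\in\Z^n$, are independent and uniform on $[0,1]$. Examples are independent choices of an inclusion in each cell, and finite-range thinnings of a Poisson process. The proof below uses periodic configurations in the support of the law, a device that goes back to \cite{KM82}.

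\begin{theorem}\label{th:bands}
Let the medium be locally generated and satisfy Assumption \ref{ass:range}. Let $J\subset(0,\infty)\setminus\Sigma$ be a non-degenerate compact interval. There is $C$ such that almost surely, for all $\e$ and all $\la\in J$ with $|\beta_\infty(\la)|>C\e^2$,
\[
\la\in\Sp\A^\e\iff\la\in\G.
\]
\end{theorem}

\begin{proof}
On $J$ the $p_k$ are bounded, and $|m_\la(w)-m_\la(\bar w)|\le C\|w\|\|\nabla w\|$. So \eqref{excess2} and \eqref{coerc} give
\begin{equation}\label{lower}
q^\e_\la(w)\ge c\e^{-2}\|\nabla w\|^2-\bigl(\beta_\infty(\la)+C\e^2\bigr)\|w\|^2,\qquad w\in W.
\end{equation}
This settles the case $\beta_\infty(\la)<-C\e^2$. In the other case it is enough to treat rational $\la$, because the spectrum is closed. Fix such a $\la$. After enlarging $r$, the pair $(\chi(k+\cdot)|_{\square_0},p_k)$ is a bounded measurable function $\Psi$ of the window $(\theta_{k+h})_{|h|_\infty\le r}$, with values in $L^1(\square_0)\times\R$.

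\emph{Step 1: a periodic medium.} Let $M\ge M_0$ be an integer, where $M_0$ is a large constant. Let $(\theta'_k)$ be $M$-periodic, with independent uniform values on one period. Every window of $\theta'$ of side at most $M$ has the same law as the corresponding window of $\theta$. The geometric conditions in Assumption \ref{ass:range} are local. So the periodic set $\OO'$ generated by $\theta'$ almost surely satisfies them with the same constants, and the eigenvalues of its inclusions lie in $\Sigma$. Its numbers $p'_k$ are given by $\Psi$.

Apply \eqref{ess} to a cube of side $M-2r$. It shows that, with positive probability,
\begin{equation}\label{permean}
M^{-n}\sum_{k\in\Lambda_M}p'_k\ge\beta_\infty(\la)-C_1/M .
\end{equation}
Almost surely, each of the finitely many distinct windows $(\theta'_{k+h})_{|h|_\infty\le r}$ is a Lebesgue point of $\Psi$. We fix $\theta'$ with all these properties.

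Let $X\subset\Z^n$ be finite and let $\eta>0$. Condition on $|\theta_k-\theta'_k|\le t$ for all $k$ with $\ell^\infty$-distance at most $r$ from $X$. As $t\to0$, the conditional probability that the values of $\Psi$ for $\theta$ and $\theta'$ are $\eta$-close at every site of $X$ tends to one. This event therefore has positive probability, and almost surely one of its translates occurs. Hence there are $h_i\in\Z^n$ with
\[
\chi_i:=\chi(\cdot+h_i)\to\chi'\ \text{ in }L^1_{\rm loc},\qquad p_{k+h_i}\to p'_k\ \text{ for all }k,
\]
where $\chi'$ is the indicator of $\R^n\setminus\OO'$.

This has two consequences. First, \eqref{excess} holds for $(p'_k)$, so \eqref{lower} holds for $\OO'$ with the same $\beta_\infty(\la)$ and with constants independent of $M$. Second, $\|(\chi_i-\chi')\nabla u\|\to0$ for each $u\in H^1$. By \eqref{infsup}, the spectrum of the periodic operator is then contained in $\Sp\A^\e$, for every $\e$.

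\emph{Step 2: a band through $\la$.} By Floquet theory, the spectrum of the periodic operator is the union of the ranges of its continuous band functions $\Lambda_1^{\rm F}\le\Lambda_2^{\rm F}\le\cdots$. Let $j$ be the number of Dirichlet eigenvalues below $\la$ of the inclusions in one period. Both $u\mapsto\widetilde u$ and $G_\la$ act inclusion by inclusion. So \eqref{block} holds, with integrals over one period, for periodic functions. It also holds for functions that are antiperiodic in $y_1$ and periodic in the other variables. In both cases the form in $z$ is non-degenerate and has exactly $j$ negative directions.

In the periodic case $q^\e_\la(1)=-\sum_{\Lambda_M}p'_k$. By \eqref{permean} this is negative if $M>C_1/\beta_\infty(\la)$. Then $\Lambda^{\rm F}_{j+1}<\la$ at quasimomentum zero.

In the antiperiodic case \eqref{lower} holds over one period. To see this, apply it to the $W$-component of $w$ cut off outside a large cube, divide by the volume, and let the cube grow. Since $\|\nabla w\|^2\ge\pi^2M^{-2}\|w\|^2$ over a period, $q^\e_\la$ is positive definite provided
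\[
c\e^{-2}M^{-2}>\beta_\infty(\la)+C\e^2.
\]
Then $\Lambda^{\rm F}_{j+1}>\la$ at the antiperiodic quasimomentum.

Take $M=\lfloor C_1/\beta_\infty(\la)\rfloor+M_0$, which is at most $C/\beta_\infty(\la)$. Both conditions hold once $\beta_\infty(\la)/\e^2$ exceeds a large constant. The band function $\Lambda^{\rm F}_{j+1}$ then takes the value $\la$.
\end{proof}

\section{Slow convergence: an example}\label{sec:example}

We show that ergodicity alone gives no rate, even for identical balls placed on a subset of a lattice.

\begin{theorem}\label{th:slow}
Let $\kappa(\e)>0$ tend to zero as $\e\to0$. There is a stationary ergodic medium satisfying Assumption \ref{ass:incl} such that, for every realisation and all small $\e$, the set $\Sp\A^\e$ contains a point $\tau^\e$ that stays bounded as $\e\to0$ and satisfies $\dist(\tau^\e,\G)\ge\kappa(\e)$.
\end{theorem}

\begin{proof}
Let $Y$ be a small ball at the centre of $\square_0$. Let $2\le M_1<M_2<\cdots$ be powers of two, to be chosen, and put
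\[
D_j=\bigl((2^j\Z^n+2^{j-1}e_1)\cap[0,M_j)^n\bigr)+2M_j\Z^n .
\]
These sets are disjoint, $D_j$ has density $\rho_j=2^{-(j+1)n}$, and $D_i\subset2^j\Z^n$ for $i>j$. Put $\rho=\sum_j\rho_j<1$.

Let $\Omega$ be the inverse limit of the tori $\R^n/2M_j\Z^n$, with its Haar measure. Translations by $\R^n$ have dense orbits in this compact group, so they act ergodically. For $\omega=(\omega_j)$, start with the balls $Y+k-\omega_1$, $k\in\Z^n$. Delete the balls $Y+k-\omega_j$ with $k\in D_j$, $j\ge1$. For each $j$, after a translation, the deleted sites are $D_1\cup\dots\cup D_j$ together with a subset of $2^j\Z^n$. Hence the deleted sites have density $\rho$, uniformly over large cubes.

The set $\Sigma$ is the Dirichlet spectrum of $Y$. Let $\nu_1<\nu_2$ be its two smallest points, and let $g(\la)=\int_Yb_\la$. We have $v_k=\la$ at deleted sites and $v_k=\la+\la^2g(\la)$ at the others. So
\[
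\beta_\infty(\la)=\la+(1-\rho)\la^2g(\la),
\]
whatever the $M_j$. As $\la\downarrow\nu_1$, we have $g(\la)\to-\infty$. At $\la=(\nu_1+\nu_2)/2$, scaling shows that $\la g(\la)$ is a fixed multiple of $|Y|$, so $\beta_\infty>0$ there if $Y$ is small. Thus $\G$ has a gap $(\nu_1,\tau)$ with $\tau<\nu_2$, $\beta_\infty(\tau)=0$ and $g(\tau)<0$.

After the above translation, the proportion of deleted sites in $Q_j=[0,M_j)^n$ is at least
\[
\sum_{i<j}\rho_i+2^{-jn}\ge\rho+\tfrac23\,2^{-jn}.
\]
Therefore $v(Q_j)\ge\beta_\infty(\la)+c2^{-jn}$ for $\la$ near $\tau$. By \eqref{slope} there is $c_1>0$ such that $v(Q_j)\ge c_12^{-jn}$ at $\la_j=\tau-c_12^{-jn}$, for all large $j$. These constants, and the one in \eqref{test}, do not depend on the $M_j$.

Choose $\e_j\downarrow0$ such that $\kappa(\e)\le2^{-jn}/j$ for $\e\le\e_j$. Then choose $M_j$ so large that $\e_{j+1}^{-2}M_j^{-1/2}\le2^{-jn}/j$. For large $j$ and $\e\in(\e_{j+1},\e_j]$, the bound \eqref{test} gives $E^\e(\la_j)<0$. At the midpoint of the gap, $E^\e>0$ for small $\e$ by Lemma \ref{lem:bottom}. So $E^\e$ vanishes at a point $\tau^\e$ between the midpoint and $\la_j$. By Lemma \ref{lem:schur}(a), $\tau^\e\in\Sp\A^\e$, and $\dist(\tau^\e,\G)\ge c_12^{-jn}\ge\kappa(\e)$ for large $j$.
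\end{proof}

\end{document}
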